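\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Path}{\textsf{\textup{Path}}}
\newcommand{\Cycle}{\textsf{\textup{Cycle}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof that Friends-and-Strangers Graphs Can Have Exponential Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The friends-and-strangers graph $\FS(X,Y)$ records how the vertices of a graph $Y$ can move around a graph $X$ when only friends on adjacent positions may swap. Jeong proved that, for suitable $n$-vertex graphs $X$ and $Y$, some component of $\FS(X,Y)$ has diameter $e^{\Omega(n)}$, and he asked for a shorter proof. We give one. Starting from a component with six configurations, we repeatedly add two vertices and three edges to each graph and then interchange the two graphs. Each step more than doubles the distance between two distinguished configurations, which gives diameter $\Omega(2^{n/2})$.
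\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Suppose that $n$ people occupy the $n$ vertices of a graph $X$, and that a second graph $Y$ tells us which of them are friends. Two people may trade places if they are friends and are standing next to each other. How many trades might they need in order to reach an arrangement that is known to be reachable? The following definition of Defant and Kravitz turns this into a question about diameters.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be simple graphs with equally many vertices. A \emph{configuration} is a bijection $\sigma\colon V(X)\to V(Y)$. To \emph{swap along} an edge $ab\in E(X)$ is to exchange the values $\sigma(a)$ and $\sigma(b)$, and this swap is \emph{friendly} if $\sigma(a)\sigma(b)\in E(Y)$. The \emph{friends-and-strangers graph} $\FS(X,Y)$ is the graph on the set of configurations whose edges are the friendly swaps.
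\end{definition}

The components of $\FS(X,Y)$ have diameter polynomial in $n$ when one of the graphs is a star \cite{KMS}, when one is a complete graph, path, or cycle \cite{Jeong}, and under various minimum degree conditions \cite{AL,Maw}. The papers \cite{ADK,DK} asked whether a polynomial bound always holds. Jeong \cite{Jeong} showed that it does not, by exhibiting a component of diameter at least $25^{L-1}$ for a pair of graphs on $58L+2$ vertices. His graphs are built from $L$ layers of cycles, paths, stars, and complete bipartite graphs, and a long case analysis is needed to control where each person can go. In \cite[Subsection 5.2]{Jeong}, he posed the problem of finding a shorter proof.

Later, Yang and Zhang \cite{YZ} proved that reachability in $\FS(X,Y)$ is PSPACE-complete by simulating the nondeterministic constraint logic of Hearn and Demaine \cite{HD}. Bil\`o, Leucci, and Martinelli \cite{BLM} gave such a simulation with only four types of people. These reductions suggest another route to large diameters, but that route requires both a verification of the edge and vertex gadgets and a family of constraint logic instances with only long solutions.

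\subsection{Main Result and Organization}

We prove Jeong's theorem \cite[Theorem 1.3]{Jeong} from scratch, in the following explicit form.

\begin{theorem}\label{thm:main}
For every $n\geq 2$, there are $n$-vertex graphs $X$ and $Y$ such that some connected component of $\FS(X,Y)$ has diameter at least $2^{\lfloor n/2\rfloor-1}=e^{\Omega(n)}$.
\end{theorem}

This also raises the base of the exponential from $25^{1/58}\approx 1.057$ to $\sqrt2$.

Here is the idea. Suppose that it takes $D$ swaps to move a person $z$ between two positions $p$ and $q$. We attach one bit of memory that $z$ can flip only from $p$ and can read only from $q$. Reading the bit, flipping it, and reading it again then takes more than $2D$ swaps. The two readings put \emph{two different people on one position}, whereas we began with \emph{one person on two different positions}. Interchanging people and positions therefore returns us to the original situation, and we can repeat.

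Forcing each level of a construction to run through the previous level several times is an old idea. It underlies the Chinese rings puzzle, the exponential lower bound of Kami\'nski, Medvedev, and Milani\v{c} \cite{KMM} for reconfiguring shortest paths, and Jeong's own proof. What is new here, to our knowledge, is the two-vertex step and the use of the symmetry between $X$ and $Y$ to close the induction.

Section \ref{sec:background} recalls this symmetry, Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:open} mentions two remaining questions.

\subsection{Notation}

In $\FS(X,Y)$, we call the vertices of $X$ \emph{positions} and the vertices of $Y$ \emph{people}. Adjacent people are \emph{friends}, and $y$ \emph{stands on} $x$ in $\sigma$ if $\sigma(x)=y$. We write $d$ for distance. The graph $\Path_4$ has vertices $1,2,3,4$ and edges $12,23,34$, and $\Cycle_4$ has the further edge $41$.

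\section{Background}\label{sec:background}

We need only one general fact, which was observed in \cite{DK}.

\begin{proposition}\label{prop:symmetry}
The map $\sigma\mapsto\sigma^{-1}$ is an isomorphism from $\FS(X,Y)$ to $\FS(Y,X)$.
\end{proposition}

\begin{proof}
Regard a configuration as a set of pairs $(x,y)$. A friendly swap replaces $(x,y),(x',y')$ by $(x,y'),(x',y)$, where $xx'\in E(X)$ and $yy'\in E(Y)$. This description is symmetric in $X$ and $Y$.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

\subsection{Journeys}

The following notion is our induction hypothesis.

\begin{definition}
Let $\alpha$ and $\beta$ lie in the same component $\mathscr C$ of $\FS(X,Y)$. The pair $(\alpha,\beta)$ is a \emph{journey} of \emph{length} $d(\alpha,\beta)$ if there are a person $z$ and distinct positions $p,q$ such that
\begin{enumerate}
\item[(J1)] $\alpha$ is the only configuration in $\mathscr C$ with $z$ on $p$, and $\beta$ is the only one with $z$ on $q$;
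\item[(J2)] neither $\alpha(q)$ nor $\beta(p)$ is a friend of $z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:base}
The graph $\FS(\Cycle_4,\Path_4)$ has a journey of length $4$.
\end{lemma}

\begin{proof}
Write $\sigma$ as the word $\sigma(1)\sigma(2)\sigma(3)\sigma(4)$. A friendly swap exchanges two cyclically adjacent entries that differ by $1$, so the component of $\alpha=2314$ is the following graph.
\begin{center}
\begin{tikzpicture}
\node (a) at (0,0) {$\alpha=2314$};
\node (b) at (2.3,0) {$3214$};
\node (c) at (4.1,0.5) {$3124$};
\node (d) at (4.1,-0.5) {$4213$};
\node (e) at (5.9,0) {$4123$};
\node (f) at (8.2,0) {$4132=\beta$};
\draw (a)--(b); \draw (b)--(c); \draw (b)--(d);
\draw (c)--(e); \draw (d)--(e); \draw (e)--(f);
\end{tikzpicture}
\end{center}
Take $z=2$, $p=1$, and $q=4$. Then (J1) holds by inspection, and (J2) holds because $\alpha(4)=\beta(1)=4$ is not a friend of $2$.
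\end{proof}

\subsection{The Graphs \texorpdfstring{$X'$}{X'} and \texorpdfstring{$Y'$}{Y'}}

Let $(\alpha,\beta)$ be a journey in $\FS(X,Y)$, with $\mathscr C,z,p,q$ as in the definition.
\begin{itemize}
\item Form $X'$ from $X$ by adding two positions $u,v$ and the edges $pu,\ pv,\ qu$.
\item Form $Y'$ from $Y$ by adding two people $s,t$ and the edges $zs,\ zt,\ st$.
\end{itemize}
We call the vertices and edges of $X$ and $Y$ \emph{old}, and the added ones \emph{new}. The only old friend of $s$ or $t$ is $z$. Since $\alpha(q)$ and $\beta(p)$ are old and differ from $z$, condition (J2) gives that
\begin{equation}\label{eq:strangers}
\text{neither $\alpha(q)$ nor $\beta(p)$ has a friend among $z,s,t$.}
\end{equation}

\begin{proposition}\label{prop:double}
If $(\alpha,\beta)$ has length $D$, then $\FS(Y',X')$ has a journey of length $2D+5$.
\end{proposition}

\begin{proof}
Let $\mathscr C'$ be the connected subgraph of $\FS(X',Y')$ made of the following pieces; see Figure \ref{fig:component}.
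\begin{itemize}
\item \emph{Two copies of $\mathscr C$.} Extend each $\sigma$ in $\mathscr C$ to $\sigma_s$ by putting $s$ on $u$ and $t$ on $v$, and to $\sigma_t$ by putting $t$ on $u$ and $s$ on $v$. This gives disjoint copies $\mathscr C_s$ and $\mathscr C_t$ of $\mathscr C$.
\item \emph{A hexagon.} For each ordering $a,b,c$ of the mutual friends $z,s,t$, let $[abc]$ be the configuration that has $a,b,c$ on $u,p,v$, respectively, and agrees with $\alpha$ elsewhere. Swaps along $pu$ and $pv$ join these six configurations in a hexagon, in which $\alpha_s=[szt]$ and $\alpha_t=[tzs]$ are opposite.
\item \emph{Two pendant edges.} Swapping along $qu$ takes $\beta_s$ to a configuration $\gamma_s$ with $s,z,t$ on $q,u,v$, respectively. Likewise, it takes $\beta_t$ to a configuration $\gamma_t$ with $t,z,s$ on $q,u,v$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
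\draw[fill=gray!15] (2.9,0) ellipse (1.6 and 0.65);
\draw[fill=gray!15] (9.1,0) ellipse (1.6 and 0.65);
\node at (2.9,0) {$\mathscr C_s$};
\node at (9.1,0) {$\mathscr C_t$};
\node[dot,label=left:{$\gamma_s$}] (gs) at (0.2,0) {};
\node[dot,label=right:{$\beta_s$}] (bs) at (1.3,0) {};
\node[dot,label=left:{$\alpha_s$}] (as) at (4.5,0) {};
\node[dot,label=above:{$[zst]$}] (h1) at (5.3,0.7) {};
\node[dot,label=above:{$[zts]$}] (h2) at (6.7,0.7) {};
\node[dot,label=right:{$\alpha_t$}] (al) at (7.5,0) {};
\node[dot,label=below:{$[tsz]$}] (h3) at (6.7,-0.7) {};
\node[dot,label=below:{$[stz]$}] (h4) at (5.3,-0.7) {};
\node[dot,label=left:{$\beta_t$}] (bt) at (10.7,0) {};
\node[dot,label=right:{$\gamma_t$}] (gt) at (11.8,0) {};
\draw (gs)--(bs);
\draw (bt)--(gt);
\draw (as)--(h1)--(h2)--(al)--(h3)--(h4)--(as);
\end{tikzpicture}
\caption{The graph $\mathscr C'$.}
\label{fig:component}
\end{figure}

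We claim that every friendly swap from a configuration $\tau$ in $\mathscr C'$ is an edge of $\mathscr C'$.

\smallskip
\noindent\textbf{Case 1: $\tau$ is $\sigma_s$ or $\sigma_t$ for some $\sigma$ in $\mathscr C$.}
The friendly swaps along old edges are those of $\sigma$. A friendly swap along a new edge exchanges $s$ or $t$ with the old person on $p$ or $q$, who must then be $z$. By (J1), either $\sigma=\alpha$ and the edge is $pu$ or $pv$, or $\sigma=\beta$ and the edge is $qu$. All of these swaps are edges of $\mathscr C'$.

\smallskip
\noindent\textbf{Case 2: $\tau$ is one of the other four configurations of the hexagon.}
Here $s$ or $t$ stands on $p$, and $z$ stands on a new position, so no swap along an old edge containing $p$ is friendly. A friendly swap along an old edge avoiding $p$ could also be performed on $\alpha$. It would give a second configuration in $\mathscr C$ with $z$ on $p$, contrary to (J1). The swap along $qu$ is not friendly, by \eqref{eq:strangers}. This leaves the swaps along $pu$ and $pv$, which are edges of the hexagon.

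\smallskip
\noindent\textbf{Case 3: $\tau$ is $\gamma_s$ or $\gamma_t$.}
The argument of Case 2, with $\beta$ and $q$ in place of $\alpha$ and $p$, rules out the old edges, and \eqref{eq:strangers} rules out $pu$ and $pv$. This leaves the swap along $qu$, which is the pendant edge.

\smallskip
Thus $\mathscr C'$ is a component of $\FS(X',Y')$. Its five pieces form a chain in which consecutive pieces share a single vertex, so
\[
d(\gamma_s,\gamma_t)=1+D+3+D+1=2D+5.
\]
In $\mathscr C'$, the only configuration with $s$ on $q$ is $\gamma_s$, and the only one with $t$ on $q$ is $\gamma_t$, since all the others have an old person on $q$. Moreover, $\gamma_s^{-1}(t)=\gamma_t^{-1}(s)=v$ is not adjacent to $q$ in $X'$. By Proposition \ref{prop:symmetry}, these two statements are exactly (J1) and (J2) for the pair $(\gamma_s^{-1},\gamma_t^{-1})$ in $\FS(Y',X')$, with $q$ as the person and $s,t$ as the two positions.
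\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
For $n\in\{2,3\}$, take both graphs to be complete. For $n\geq4$, let $k=\lfloor n/2\rfloor$. Start from Lemma \ref{lem:base} and apply Proposition \ref{prop:double} a total of $k-2$ times. This gives two graphs on $2k$ vertices whose friends-and-strangers graph has a journey of length
\[
9\cdot 2^{k-2}-5\geq 2^k,
\]
and hence a component of at least this diameter. If $n$ is odd, add an isolated vertex to each graph and put the new person on the new position, which leaves the component unchanged.
\end{proof}

As noted in \cite{Jeong}, a bound of this kind has a consequence for random walks.

\begin{corollary}
The lazy simple random walk on the component in Theorem \ref{thm:main} has total variation mixing time $e^{\Omega(n)}$.
\end{corollary}

\begin{proof}
Start two walks from configurations at distance $D$. After fewer than $D/2$ steps their distributions have disjoint supports, so one of them is at total variation distance at least $1/2$ from the stationary distribution.
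\end{proof}

\section{Open Questions and Future Directions}\label{sec:open}

Each step of our construction stores one bit, so it does not narrow the gap between $e^{\Omega(n)}$ and the trivial upper bound $n!$.

\begin{question}[\cite{Jeong}]
Does every component of $\FS(X,Y)$ have diameter $e^{O(n)}$ when $X$ and $Y$ have $n$ vertices?
\end{question}

Condition (J1) also forces our components to be proper subgraphs of $\FS(X,Y)$. The method therefore says nothing about the connected case, for which Akella and Li \cite{AL} conjecture a positive answer to the following question.

\begin{question}[\cite{DK}]
If $\FS(X,Y)$ is connected, is its diameter bounded by a polynomial in $n$?
\end{question}

\end{document}
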